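\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\G}{\Gamma}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ad}{ad}
\newcommand{\winf}{\operatorname{w-infdeg}}

\title{The embedding problem for classical, quantum and mixed skew fields of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the embedding problem for the skew fields of fractions of Richard's crossed mixed polynomial algebras. This family contains the Weyl fields, all fields of quantum rational functions, and the fields of the multiparameter quantum Weyl algebras. With no hypothesis on the parameters, one of these fields embeds in another if and only if there is a homomorphism between their lattices of monomials satisfying three explicit conditions. The proof rests on a normal form for commuting series and their normalizers, and on an equality of Abhyankar type for commutative subfields. As an application we obtain a general formula for the lower w-degree of Alev and Dumas. It settles a question of Alev, Dumas and Richard, and shows that computing this invariant is as hard as Hilbert's tenth problem over $\Q$.

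\medskip
\noindent{\it Key words:} skew fields of fractions, Weyl algebras, quantum tori, embeddings, valuations.\quad {\it MSC:} 16K40, 16S32, 16S36, 16W60.
\end{abstract}

\section*{Introduction.}

Following Gelfand and Kirillov \cite{GK}, one studies a noncommutative polynomial algebra by comparing its skew field of fractions with a list of model fields. Two questions then arise about the models themselves.
\begin{itemize}
\item Which of them are isomorphic?
\item Which of them are contained in which?
\end{itemize}
This article is about the second question. It underlies much of the work on the first, since many of the known invariants record which models a given field contains, or is contained in.

In the classical setting the models are the Weyl fields. Embeddings between them are governed by dimensions, such as the maximal transcendence degree of a commutative subfield (see \cite{J}, \cite{Res}). In the quantum setting they are the fields of fractions of quantum tori. Here the basic tool is to take leading terms in a field of Malcev--Neumann series (\cite{AD1}, \cite{Art}, \cite{Ca}). The role of the commutative sublattices was made clear by Brookes \cite{Br}, who showed that their maximal rank is the Krull dimension of the torus.

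The mixed setting was studied by Alev and Dumas \cite{AD2} and then by Richard \cite{R}, who introduced the algebras $S^\Lambda_{n,r}(k)$ as its models. Three results on embeddings come from these articles. Alev and Dumas determined the largest Weyl field contained in the field of fractions of a tensor product of a Weyl algebra and quantum planes. Its dimension is called the \emph{lower w-degree}. Richard determined the simple quantum tori contained in $\Frac S^\Lambda_{n,r}(k)$. He also found the number of Weyl pairs needed to embed this field in the field of fractions of such a tensor product. For the lower w-degree no general method was available. Even for $\Frac S^q_{2,2}(k)$, with $q$ not a root of unity, its value was only conjectured to be $2$ (question (ii) at the end of \cite{AD2}, and \cite[\S5.3.2]{R}).

We determine all pairs of these fields of which the first embeds in the second. The field $\Frac S^\Lambda_{n,r}(k)$ is described by a lattice $\G$ of rank $n$, a sublattice $\G_0$ of corank $r$, and the bicharacter $\lambda$ defined by $\Lambda$. Our main result (Theorem \ref{main}) is that it embeds in the field described by $(\G',\G'_0,\lambda')$ if and only if some homomorphism $A:\G\to\G'$ satisfies
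\[
\lambda'(A\gamma,A\mu)=\lambda(\gamma,\mu),\qquad A^{-1}(\G'_0)\subset\G_0,\qquad n\le r'+\rk(A\G\cap\G'_0).
\]
Roots of unity and nontrivial centres are allowed on both sides.

Leading terms give a homomorphism with the first property, but in general not with the other two. For example, if $[x,y]=1$, then $(y+1)/(y+2)$ is also a member of a Weyl pair, although its order is zero both at $y=0$ and at $y=\infty$. The missing exponents occur deeper in the series, and our task is to extract them.

\medskip

Section 1 fixes the notation and constructs the embeddings. In Section 2 we introduce a field of series in which the linear difference equations that we meet can be solved, while the commutation scalars remain visible. Section 3 contains the normal form theorem. It is a version in several variables, with quantum relations, of Schur's conjugation argument for commuting pseudodifferential operators \cite{Sch}. In Section 4 we show that the valuation loses no transcendence degree on a commutative subfield. Here we use Petridis's proof of Pl\"unnecke's inequality \cite{Pe}, which Lecouvey adapted to skew fields \cite{Le}. The main theorem is proved in Section 5. Section 6 gives the applications: a formula for the lower w-degree, which proves the conjecture above, the maximal transcendence degree of commutative subfields, and some undecidability statements.

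Throughout, $k$ is a field of characteristic zero and morphisms are morphisms of $k$-algebras. Subfields contain $k$, and transcendence degrees are taken over $k$.

\tableofcontents

\section{Mixed data and their skew fields.}

\subsection{Definitions and notation.}

\begin{definition}
A \emph{mixed datum} is a triple $\dd=(\G,\G_0,\lambda)$. Here $\G$ is a free abelian group of finite rank $n$, $\G_0$ is a subgroup such that $\G/\G_0$ is free, of rank $r$, and $\lambda:\G\times\G\to k^*$ is a bicharacter with $\lambda(\gamma,\gamma)=1$ for all $\gamma$. A subgroup $L$ of $\G$ is \emph{isotropic} if $\lambda(L,L)=1$.
\end{definition}

Choose a basis $e_1,\dots,e_n$ of $\G$ such that $e_{r+1},\dots,e_n$ is a basis of $\G_0$. Let $\pi=(\pi_1,\dots,\pi_r):\G\to\Z^r$ be given by the first $r$ coordinates, and put $\lambda_{i,j}=\lambda(e_i,e_j)$. Let $T(\dd)$ be the algebra generated by $y_1^{\pm1},\dots,y_n^{\pm1},w_1,\dots,w_r$ with the relations
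\[
y_iy_j=\lambda_{i,j}y_jy_i,\qquad [w_i,w_j]=0,\qquad [w_j,y_i]=\delta_{i,j}y_i .
\]
It is an iterated skew Laurent extension of $k[w]=k[w_1,\dots,w_r]$. Hence it is a noetherian domain, and the ordered monomials $w^ay^\gamma$ ($a\in\mathbb N^r$, $\gamma\in\G$) form a basis. We have $y^\gamma y^\mu\in k^*y^{\gamma+\mu}$ and
\begin{equation}\label{rel}
y^\gamma y^\mu=\lambda(\gamma,\mu)\,y^\mu y^\gamma,\qquad [w_j,y^\gamma]=\pi_j(\gamma)\,y^\gamma .
\end{equation}

\begin{definition}
The \emph{mixed field} of $\dd$ is $D(\dd)=\Frac T(\dd)$.
\end{definition}

Putting $x_j=y_j^{-1}w_j$, one finds that $D(\dd)=\Frac S^\Lambda_{n,r}(k)$ with $\Lambda=(\lambda_{i,j})$. This is the Eulerian presentation of \cite[\S3.1]{R}.

\medskip
\noindent{\bf Notation.} For a linear form $\ell(u)=\sum c_ju_j$ on $\Q^r$ we write $\ell(w)=\sum c_jw_j$, so that $[\ell(w),y^\gamma]=\ell(\pi\gamma)y^\gamma$. Objects attached to a second datum $\dd'$ carry a prime.

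\subsection{Examples.}

If $\lambda=1$, then $D(\dd)$ is the Weyl field $\mathcal D_{r,n-r}(k)$, with $r$ Weyl pairs and $n-r$ central variables. We write $\mathcal D_r(k)$ for $\mathcal D_{r,0}(k)$. If $\G_0=\G$, it is the field of quantum rational functions $k_\Lambda(y_1,\dots,y_n)$. If $n=r=2$ and $\lambda_{1,2}=q$, it is $\Frac S^q_{2,2}(k)$. The family also contains the mixed Weyl fields of \cite{AD2}, the fields of all multiparameter quantum Weyl algebras \cite[Proposition 7.2]{R}, and, for $k=\mathbb C$, the enveloping field of $\mathfrak{osp}(1,2)$ \cite[Proposition 2.2]{AD3}.

\subsection{Construction of embeddings.}

\begin{definition}\label{imm}
An \emph{immersion} of $\dd$ in $\dd'$ is a homomorphism $A:\G\to\G'$ such that
\begin{enumerate}
\item[(I1)] $\lambda'(A\gamma,A\mu)=\lambda(\gamma,\mu)$ for all $\gamma,\mu\in\G$;
\item[(I2)] $A^{-1}(\G'_0)\subset\G_0$;
\item[(I3)] $\rk\ker A+\rk\pi'A\G\le r'$.
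\end{enumerate}
\end{definition}

Since $\rk(A\G\cap\G'_0)=n-\rk\ker A-\rk\pi'A\G$, condition (I3) is equivalent to
\begin{equation}\label{I3}
n\le r'+\rk(A\G\cap\G'_0).
\end{equation}
An immersion need not be injective. If one exists, then $r\le r'$ by (I2), and $n\le n'$ by \eqref{I3}.

\begin{proposition}\label{suff}
If there is an immersion of $\dd$ in $\dd'$, then $D(\dd)$ embeds in $D(\dd')$.
\end{proposition}

\begin{proof}
Let $A$ be an immersion. Write $\G=\G_1\oplus\ker A$, and choose bases $(f_i)$ of $\G_1$ and $g_1,\dots,g_z$ of $\ker A$. The algebra $T(\dd)$ is presented by the invertible generators $y^{f_i},y^{g_i}$ and the commuting generators $w_j$, with the relations \eqref{rel}. By (I1) and (I2), the $y^{g_i}$ are central.

By (I2) there are linear forms $\ell_1,\dots,\ell_r$ on $\Q^{r'}$ with $\ell_j\circ\pi'\circ A=\pi_j$. By (I3) there are independent linear forms $m_1,\dots,m_z$ vanishing on $\pi'A\G$. These $r+z$ forms are linearly independent. The assignment
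\[
y^{f_i}\mapsto y'^{Af_i},\qquad y^{g_i}\mapsto m_i(w'),\qquad w_j\mapsto\ell_j(w')
\]
respects the relations, so it defines a morphism $T(\dd)\to D(\dd')$. Up to nonzero scalars, it sends the monomial basis to the elements $\ell(w')^am(w')^by'^{A\gamma}$, with $a\in\mathbb N^r$, $b\in\Z^z$, $\gamma\in\G_1$. These are linearly independent. The morphism is therefore injective and extends to $D(\dd)$.
\end{proof}

If $A$ is an isomorphism of data, this morphism is an isomorphism of $T(\dd)$ onto $T(\dd')$. In particular $D(\dd)$ does not depend on the chosen basis.

\section{A field of series.}\label{series}

In Sections 2, 3 and 4 we fix a datum $\dd$ and an injective homomorphism $\beta:\G\to\mathbb R$.

\subsection{The field of coefficients.}

Let $\kappa$ be a commutative field extension of $k$ with commuting $k$-derivations $\partial_1,\dots,\partial_r$. For $u\in\Q^r$ put $\partial_u=\sum u_j\partial_j$. For a subspace $U$ of $\Q^r$, let $\kappa^U$ be the subfield killed by all $\partial_u$, $u\in U$.

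\begin{lemma}\label{kappa}
One can choose $\kappa$ so that it contains $k(p_1,\dots,p_r)$, with $\partial_ip_j=\delta_{i,j}$, and has the following property. For every subspace $U$, every $u\in\Q^r\setminus U$ and all $c,h\in\kappa^U$, the equation $cg-\partial_ug=h$ has a solution $g\in\kappa^U$.
\end{lemma}

\begin{proof}
Start with $\kappa_0=k(p_1,\dots,p_r)$. Given $\kappa_m$, put $\kappa_{m+1}=\Frac\kappa_m[[\xi_1,\dots,\xi_r]]$ with the derivations $\partial/\partial\xi_j$. Embed $\kappa_m$ in $\kappa_{m+1}$ by the Taylor map $f\mapsto\sum_\alpha(\partial^\alpha f)\xi^\alpha/\alpha!$, which commutes with the derivations. Let $\kappa$ be the union of the $\kappa_m$.

Let $c,h\in\kappa_m^U$. After a linear change of the variables $\xi_j$, we may assume that $U$ corresponds to the first $s$ of them and that $\partial_u=\partial/\partial\xi_{s+1}$. The images of $c$ and $h$ then lie in $\kappa_m[[\xi_{s+1},\dots,\xi_r]]$. The equation is solved in this ring by induction on the powers of $\xi_{s+1}$.
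\end{proof}

Fix such a field $\kappa$. Put $K=\kappa((\hbar))$ and $K^U=\kappa^U((\hbar))$, and let $\sigma_u=\exp(-\hbar\partial_u)$, with $\partial_u$ acting on the coefficients. Then $u\mapsto\sigma_u$ is an action of $\Q^r$ on $K$ by automorphisms, and it preserves each $K^U$. An element is fixed by $\sigma_u$ if and only if it is killed by $\partial_u$.

We embed $k(w)$ in $K$ by $w_j\mapsto p_j/\hbar$. Then $\sigma_u(w_j)=w_j-u_j$. If a linear form $\ell$ vanishes on $U$, then $\ell(w)\in K^U$. It follows that
\begin{equation}\label{fix}
\sigma_u \text{ is the identity on } K^U \iff u\in U .
\end{equation}

\subsection{Series and leading terms.}

Let $R=\bigoplus_{\mu\in\G}Ky^\mu$ be the graded ring in which the $y^\mu$ multiply as in $T(\dd)$ and $y^\mu f=\sigma_{\pi\mu}(f)y^\mu$ for $f\in K$. It contains $T(\dd)$, and its nonzero homogeneous elements are invertible.

Let $\wh R$ be the ring of series $f=\sum f_\mu y^\mu$ having, for each real number $c$, only finitely many nonzero terms with $\beta(\mu)\le c$. For $f\neq0$, the \emph{leading term} is the nonzero term with least $\beta(\mu)$. We denote its degree by $\nu(f)\in\G$, and we put $|f|=\beta(\nu(f))$ and $|0|=\infty$. Leading terms are multiplicative, and $\wh R$ is complete for the valuation $|\cdot|$. By the geometric series, $\wh R$ is a skew field. So it contains $D(\dd)$. The leading term of an element of $D(\dd)$ lies in $k(w)y^\mu$ for some $\mu$.

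\begin{lemma}\label{comm}
Let $a,b\in R$ be nonzero and homogeneous, of degrees $\gamma$ and $\mu$.
\begin{enumerate}
\item We have $aba^{-1}b^{-1}\in\lambda(\gamma,\mu)\,(1+\hbar\kappa[[\hbar]])$. In particular, if $ab=ba$ then $\lambda(\gamma,\mu)=1$.
\item If $\lambda(\gamma,\mu)=1$ and $a$ commutes with $b^m$ for some $m\ge1$, then $a$ commutes with $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $a=fy^\gamma$ and $b=gy^\mu$, the commutator equals $\lambda(\gamma,\mu)\cdot\dfrac{\sigma_{\pi\gamma}(g)}{g}\cdot\dfrac{f}{\sigma_{\pi\mu}(f)}$. Both fractions lie in $1+\hbar\kappa[[\hbar]]$.

2. Write $aba^{-1}=cb$ and $\sigma=\sigma_{\pi\mu}$. The hypothesis gives $c\,\sigma(c)\cdots\sigma^{m-1}(c)=1$. If $c=1+c_j\hbar^j+\cdots$ with $j\ge1$ and $c_j\neq0$, this product is $1+mc_j\hbar^j+\cdots$, which is absurd. So $c=1$.
\end{proof}

\subsection{Centralizers of homogeneous elements.}

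\begin{definition}
Let $C=\bigoplus C_\mu$ be a graded subring of $R$ whose nonzero homogeneous elements are invertible in $C$. Let $\G_C$ be the group of their degrees, and $L_C$ the group of degrees of those that are central in $C$. Let $U_C$ be the subspace of $\Q^r$ spanned by $\pi L_C$. We call $C$ a \emph{block} if $C_0=K^{U_C}$.
\end{definition}

By \eqref{fix}, $R$ is a block, with $U_R=0$. In a block, each nonzero $C_\mu$ has dimension one over $C_0$. We write $\wh C$ for the closed skew subfield of $\wh R$ formed by the series with terms in $C$. Such a series is central in $\wh C$ if and only if all its terms are central in $C$.

\begin{lemma}\label{step}
Let $C$ be a block and $U=U_C$. Let $a\in C_\gamma$ be non-central in $C$, and let $C'$ be its centralizer in $C$. Then $C'$ is a block. Moreover:
\begin{enumerate}
\item[(a)] If $\pi\gamma\in U$, then $U_{C'}=U$ and $C'=\bigoplus_{\mu\in\G_{C'}}C_\mu$, with $\G_{C'}\ne\G_C$. The map $\ad a:C_\mu\to C_{\mu+\gamma}$ is bijective for $\mu\in\G_C\setminus\G_{C'}$.
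\item[(b)] If $\pi\gamma\notin U$, then $U_{C'}=U+\Q\pi\gamma$. The map $\ad a:C_\mu\to C_{\mu+\gamma}$ is surjective for every $\mu\in\G_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=\pi\gamma$ and $U'=U+\Q u$. The ring $C'$ is graded, it contains the inverses of its nonzero homogeneous elements, and $C'_0=K^{U'}$. We have $L_{C'}\supset L_C+\Z\gamma$, while $\pi L_{C'}\subset U'$ by \eqref{fix}. Hence $U_{C'}=U'$, and $C'$ is a block.

In case (a), $a$ commutes with $C_0$. So $\ad a$ is $C_0$-linear, and on each $C_\mu$ it is either zero or bijective.

In case (b), take $0\ne b\in C_\mu$ and put $c=aba^{-1}b^{-1}\in K^U$. For $g\in K^U$ we have $[a,gb]=(c\,\sigma_u(g)-g)\,ba$. We must show that $g\mapsto c\,\sigma_u(g)-g$ maps $K^U$ onto itself. By Lemma \ref{comm}, $c=c_0+c_1\hbar+\cdots$ with $c_0\in k^*$. For $g_j\in\kappa^U$, the image of $g_j\hbar^j$ is
\[
(c_0-1)g_j\hbar^j+\cdots\ \text{ if } c_0\ne1,\qquad (c_1g_j-\partial_ug_j)\hbar^{j+1}+\cdots\ \text{ if } c_0=1 .
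\]
In both cases the displayed coefficient can be any element of $\kappa^U$; in the second case this is Lemma \ref{kappa}. Surjectivity follows by successive approximation.
\end{proof}

\begin{lemma}\label{chain}
There is no infinite sequence of blocks $C^1,C^2,\dots$ in which each $C^{j+1}$ is the centralizer in $C^j$ of a non-central homogeneous element of $C^j$.
\end{lemma}

\begin{proof}
Suppose there is one, and put $G_j=\G_{C^j}$. Case (b) of Lemma \ref{step} occurs at most $r$ times, and $\rk G_j$ does not increase. After dropping some initial terms, we may assume that only case (a) occurs and that each $G_j$ has finite index in $G_1$. The sequence $(G_j)$ is then strictly decreasing.

The values of $\lambda$ generate a finitely generated subgroup of $k^*$. Let $N$ be the order of its torsion subgroup. We show by induction that $NG_1\subset G_j$ for all $j$, which is a contradiction. Let $C^{j+1}$ be the centralizer of an element $a$ of degree $\gamma$. Let $\mu\in G_1$, and choose $0\ne b\in C^j$ of degree $N\mu$. Some power $b^m$, $m\geq1$, has its degree in $G_{j+1}$, and so commutes with $a$. By Lemma \ref{comm}.1, $\lambda(\gamma,\mu)$ is a root of unity, so $\lambda(\gamma,N\mu)=1$. By Lemma \ref{comm}.2, $b$ commutes with $a$. Thus $N\mu\in G_{j+1}$.
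\end{proof}

\section{Normal form of a commutative family and its normalizers.}

\subsection{Elements of order at most one.}

\noindent{\bf Notation.} For a block $C$ we put $\wh C^{[1]}=\wh C+\sum_{j=1}^r\wh Cw_j$. Let $\rho=\dim U_C$. Choose linear forms $\ell_1,\dots,\ell_\rho$ on $\Q^r$ whose restrictions to $U_C$ form a basis of its dual, and put $P_\alpha=\ell_\alpha(w)$.

Each $\ad\ell(w)$ acts on homogeneous elements by scalars, so it preserves $\wh C$. It follows that $\wh C^{[1]}$ is stable under conjugation by the nonzero elements of $\wh C$.

\begin{lemma}\label{free}
The elements $1,P_1,\dots,P_\rho$ form a basis of $\wh C^{[1]}$ as a left vector space over $\wh C$.
\end{lemma}

\begin{proof}
They span, because $\ell(w)\in C_0$ whenever $\ell$ vanishes on $U_C$. By homogeneity, it suffices to prove their independence over $C_0=K^{U_C}$. Let $f_0+\sum f_\alpha P_\alpha=0$ be a relation over this field. Applying $1-\sigma_u$ gives $\sum f_\alpha\ell_\alpha(u)=0$ for all $u\in U_C$. So all the coefficients vanish.
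\end{proof}

\begin{lemma}\label{reduce}
Let $C$ be a block and $x$ a non-central element of $\wh C$. There exist a non-central homogeneous $a\in C$, with centralizer $C'$ in $C$, and an element $g\in\wh C$ with $|g-1|>0$, such that $\tilde x=gxg^{-1}$ has the following properties.
\begin{enumerate}
\item Every element of $\wh C$ that commutes with $\tilde x$ lies in $\wh{C'}$. In particular $\tilde x\in\wh{C'}$.
\item Every $W\in\wh C^{[1]}$ with $[W,\tilde x]\in\wh{C'}$ lies in $\wh{C'}{}^{[1]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=z+x'$, where $z$ is the sum of the terms of $x$ that are central in $C$. Then $x'\ne0$, and its leading term $a$, of degree $\gamma$ say, is not central. Put $E=C'$ in case (a) of Lemma \ref{step}, and $E=0$ in case (b). In both cases $C_\mu=E_\mu+[a,C_{\mu-\gamma}]$ for all $\mu\in\G_C$.

\smallskip
{\it Step 1: conjugation.} We look for $g$ such that $gx'g^{-1}=a+e$, with $e\in\wh E$ and $|e|>|a|$. Choose $\varepsilon>0$ with $|x'-a|\ge|a|+\varepsilon$. Suppose that, for some $j\ge1$, we have reached a conjugate
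\[
x_j=a+e+f,\qquad e\in\wh E,\quad |e|\ge|a|+\varepsilon,\quad |f|\ge|a|+j\varepsilon .
\]
We start with $x_1=x'$ and $e=0$. Working term by term, write $f=e'+[a,h]$, with $e'\in\wh E$, $h\in\wh C$, $|e'|\ge|f|$ and $|h|\ge j\varepsilon$. Then
\[
(1+h)x_j(1+h)^{-1}=x_j+[h,x_j](1+h)^{-1}=a+(e+e')+f',
\]
where $|f'|\ge|a|+(j+1)\varepsilon$. The successive products of the factors $1+h$ converge to the required $g$. Since $z$ is central in $\wh C$, we get $\tilde x=z+a+e$.

\smallskip
{\it Step 2: elements $c\in\wh C$ with $[c,\tilde x]\in\wh{C'}$.} Note that $[c,\tilde x]=[c,a+e]$.

In case (a), write $c=c'+c''$, where the degrees of $c'$ lie in $\G_{C'}$ and those of $c''$ lie outside it. The degrees of $[c'',a+e]$ also lie outside $\G_{C'}$, so this commutator vanishes. If $c''$ were nonzero, its leading term would commute with $a$, which is impossible. Hence $c\in\wh{C'}$.

In case (b) we have $e=0$. Put $d=[c,a]\in\wh{C'}$. Choose a linear form $\ell$ with $\ell(U_C)=0$ and $\ell(\pi\gamma)=1$. Then $\ell(w)\in C_0$ and $[\ell(w),a]=a$. So $c-da^{-1}\ell(w)$ lies in $\wh C$ and commutes with $a$, and therefore lies in $\wh{C'}$.

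In both cases $c\in\wh{C'}{}^{[1]}$, and $c\in\wh{C'}$ if $[c,\tilde x]=0$. This proves point 1.

\smallskip
{\it Step 3.} Let $W=c+\sum f_\alpha P_\alpha$, with $c,f_\alpha\in\wh C$, be as in point 2. We have
\[
[W,\tilde x]=[c,\tilde x]+\sum f_\alpha[P_\alpha,\tilde x]+\sum[f_\alpha,\tilde x]P_\alpha ,
\]
and $[P_\alpha,\tilde x]\in\wh{C'}$. The left side lies in $\wh C$, so Lemma \ref{free} gives $[f_\alpha,\tilde x]=0$. By point 1, $f_\alpha\in\wh{C'}$. It follows that $[c,\tilde x]\in\wh{C'}$, and Step 2 gives $c\in\wh{C'}{}^{[1]}$.
\end{proof}

\subsection{The normal form.}

\begin{theorem}\label{normal}
Let $Y_1,\dots,Y_m\in\wh R$ commute pairwise. Let $W_1,\dots,W_d\in\wh R$ be such that every $[W_j,Y_i]$ lies in the algebra generated by $Y_1,\dots,Y_m$. Then there are a block $C$ and an element $g\in\wh R$ with $|g-1|>0$ such that each $gY_ig^{-1}$ lies in the centre of $\wh C$ and each $gW_jg^{-1}$ lies in $\wh C^{[1]}$.
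\end{theorem}

\begin{proof}
Suppose that all the $Y_i$ lie in $\wh C$ and all the $W_j$ lie in $\wh C^{[1]}$ for some block $C$. This holds for $C=R$. If some $Y_i$ is not central in $\wh C$, apply Lemma \ref{reduce} to $x=Y_i$, and conjugate the whole family by the element $g$ that it provides. By point 1 of that lemma, all the $Y_l$ now lie in $\wh{C'}$. Hence so do the $[W_j,Y_i]$, and point 2 shows that all the $W_j$ lie in $\wh{C'}{}^{[1]}$. We may thus replace $C$ by $C'$. By Lemma \ref{chain}, the process stops.
\end{proof}

\subsection{The isotropic subgroup of a commutative family.}

\begin{proposition}\label{iso}
Let $Y_1,\dots,Y_m$ be commuting nonzero elements of $\wh R$, generating a field $F$. Let $d\le m$, and suppose that $W_1,\dots,W_d\in\wh R$ satisfy $[W_j,Y_i]=\delta_{i,j}Y_i$ for all $i,j$. Then there is an isotropic subgroup $L$ of $\G$ such that:
\begin{enumerate}
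\item $\nu(F^*)\subset L$;
\item if $f\in F^*$ and $\nu(f)=0$, the leading term of $f$ lies in $K^U$, where $U$ is the span of $\pi L$;
\item $\rk\pi L\ge d+\rk\langle\pi\nu(Y_{d+1}),\dots,\pi\nu(Y_m)\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugation by an element $g$ with $|g-1|>0$ does not change leading terms. By Theorem \ref{normal}, we may therefore assume that $F$ lies in the centre of $\wh C$ and that $W_j=c_j+\sum_{\alpha=1}^\rho f_{j,\alpha}P_\alpha$, with coefficients in $\wh C$. Take $L=L_C$, so that $\rho=\rk\pi L$. This subgroup is isotropic by Lemma \ref{comm}.1. Points 1 and 2 hold because the leading terms of elements of $F^*$ are central in $C$.

Let $\eta_i\in\wh C^{\,\rho}$ be the column with entries $\eta_{\alpha,i}=[P_\alpha,Y_i]Y_i^{-1}$. As $Y_i$ is central in $\wh C$, the hypothesis reads
\[
\sum_\alpha f_{j,\alpha}\,\eta_{\alpha,i}=\delta_{i,j}.
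\]
So the matrix $(f_{j,\alpha})$ defines a surjection of right vector spaces $\wh C^{\,\rho}\to\wh C^{\,d}$. Its kernel has dimension $\rho-d$ and contains $\eta_{d+1},\dots,\eta_m$.

Modulo elements of positive valuation, $\eta_{\alpha,i}$ equals the rational number $\ell_\alpha(\pi\nu(Y_i))$. Suppose that some of the vectors $\pi\nu(Y_i)\in U_C$ are independent over $\Q$. Then the reductions of the corresponding columns are independent over the residue field $C_0$. These columns are therefore independent over $\wh C$: a relation between them could be scaled so that its coefficients have least valuation $0$, and then reduced. This gives point 3.
\end{proof}

\section{Transcendence degree of commutative subfields.}

\subsection{A lemma on products of subspaces.}

For $k$-subspaces $X,V$ of $D(\dd)$, let $XV$ be the span of the products. The next lemma is the linear form of Petridis's argument (\cite{Pe}, \cite{Le}). We include its short proof.

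\begin{lemma}\label{petridis}
Let $X,V$ be nonzero finite-dimensional subspaces of $D(\dd)$, and suppose that the elements of $V$ commute pairwise. If $\dim XV\le\theta\dim X$, there is a nonzero subspace $X'\subset X$ with $\dim X'V^j\le\theta^j\dim X'$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Choose a nonzero $X'\subset X$ for which $\theta'=\dim X'V/\dim X'$ is minimal. Then $\theta'\le\theta$. For a finite-dimensional subspace $S$, put $h(S)=\dim SV-\theta'\dim S$. Then $h(X')=0$, and $h\ge0$ on subspaces of $X'$. Also $h(Sf)=h(S)$ for every nonzero $f$ commuting with $V$. Since $(S\cap S')V\subset SV\cap S'V$, we have $h(S+S')+h(S\cap S')\le h(S)+h(S')$. Hence, for such $f$,
\[
h(S+X'f)\le h(S)+h(X'f)-h(S\cap X'f)\le h(S).
\]
Starting from $S=0$ and letting $f$ run through a basis of $V^j$, we get $h(X'V^j)\le0$. This says that $\dim X'V^{j+1}\le\theta'\dim X'V^j$.
\end{proof}

\subsection{An equality of Abhyankar type.}

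For a commutative subfield $F$ of $D(\dd)$, let $\overline F\subset k(w)$ be its residue field. It consists of $0$ and the leading terms of the $f\in F^*$ with $\nu(f)=0$.

\begin{proposition}\label{abh}
For every commutative subfield $F$ of $D(\dd)$,
\[
\trdeg F=\rk\nu(F^*)+\trdeg\overline F .
\]
\end{proposition}

\begin{proof}
The inequality $\ge$ is Abhyankar's, which holds for every valuation trivial on $k$. We prove the opposite one.

For $\varphi\in k(w)^*$, let $\deg\varphi\in\Z^r$ be the lexicographic degree of its numerator minus that of its denominator. It is invariant under translations of $w$. If $f\in D(\dd)^*$ has leading term $\varphi y^\mu$, put $\tilde\nu(f)=(\mu,-\deg\varphi)\in\Z^{n+r}$. Order these pairs first by $\beta(\mu)$ and then lexicographically. Then $\tilde\nu$ is a valuation on $D(\dd)$ with residue field $k$. Consequently, for a finite-dimensional subspace $X$, the set $\tilde\nu(X)$ of values of its nonzero elements has exactly $\dim X$ elements. The group $M=\tilde\nu(F^*)$ satisfies
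\[
\rk M=\rk\nu(F^*)+\rk\deg(\overline F{}^*)\le\rk\nu(F^*)+\trdeg\overline F .
\]
So it suffices to show that $z\le\rk M$ whenever $f_1,\dots,f_z\in F$ are algebraically independent.

Put $\delta=n+r$. Let $T_N$ be the span of the monomials $w^ay^\gamma$ with nonnegative exponents and total degree at most $N$. Then
\[
\dim T_N=\binom{N+\delta}{\delta},\qquad T_NT_{N'}\subset T_{N+N'},\qquad \tilde\nu(T_N)\subset[-N,N]^\delta .
\]
The union of the $T_N$ is a noetherian domain with field of fractions $D(\dd)$. So there are an integer $c$ and a nonzero $b\in T_c$ with $bf_i\in T_c$ for all $i$. Let $V$ be the span of $1,f_1,\dots,f_z$, and let $X=T_Nb$, with $N\ge1$. Since $XV\subset T_{N+c}$, we have $\dim XV\le(1+c/N)^\delta\dim X$. Lemma \ref{petridis} gives a nonzero $X'\subset X$ with
\[
\dim X'V^N\le e^{c\delta}\dim X' .
\]

We conclude by Ruzsa's covering argument. Put $S=\tilde\nu(X')$ and $\Omega=\tilde\nu(V^N)\subset M$. The set $S+\Omega$ is contained in $\tilde\nu(X'V^N)$, so it has at most $e^{c\delta}\,\#S$ elements. Choose a maximal family of elements $\omega\in\Omega$ such that the sets $S+\omega$ are disjoint. This family has at most $e^{c\delta}$ members. By maximality, $\Omega$ is covered by the corresponding sets $\omega+\bigl((S-S)\cap M\bigr)$. Now $S-S\subset[-2(N+c),2(N+c)]^\delta$, and this cube contains $O(N^{\rk M})$ points of $M$. Therefore
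\[
\binom{N+z}{z}=\dim V^N=\#\Omega=O(N^{\rk M})\qquad(N\to\infty),
\]
and $z\le\rk M$.
\end{proof}

\section{Embeddings between mixed fields.}

\subsection{Perturbation of a homomorphism.}

\begin{lemma}\label{pert}
Let $M$ be a free abelian group of rank $m$, let $f$ be a homomorphism from $M$ to a $\Q$-vector space, and let $J$ be a finitely generated subgroup of that space. There exists $b\in\Hom(M,J)$ with
\[
\rk(f+b)M=\min\bigl(m,\ \rk(fM+J)\bigr).
\]
\end{lemma}

\begin{proof}
The right side is an upper bound for every $b$. Attaining it is a Zariski open condition on $\Hom(M_\Q,J_\Q)$, in which $\Hom(M,J)$ is dense. So it suffices to attain it over $\Q$. Let $M'=f^{-1}(J_\Q)\subset M_\Q$. Choose $b$ on $M'$ so that $f+b:M'\to J_\Q$ has maximal rank, and put $b=0$ on a complement of $M'$. The rank of $f+b$ is then $m-\dim M'+\min(\dim M',\dim J_\Q)$, as required.
\end{proof}

\subsection{The main theorem.}

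\begin{theorem}\label{main}
Let $\dd$ and $\dd'$ be mixed data over a field $k$ of characteristic zero. Then $D(\dd)$ embeds in $D(\dd')$ if and only if there is an immersion of $\dd$ in $\dd'$.
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition \ref{suff}. Conversely, suppose that $D(\dd)$ is a subfield of $D(\dd')$.

\smallskip
{\it Step 1: a commutative family.} We remove the twist by adjoining the opposite quantum torus, as in \cite[Lemma 5.4.4]{R}. Let $\dd''=(\G'\oplus\G,\ \G'_0\oplus\G,\ \lambda'')$, where
\[
\lambda''\bigl((\gamma',\gamma),(\mu',\mu)\bigr)=\lambda'(\gamma',\mu')\,\lambda(\gamma,\mu)^{-1}.
\]
Thus $\pi''(\gamma',\gamma)=\pi'\gamma'$. The field $D(\dd'')$ contains $D(\dd')$, together with monomials $\tau_1,\dots,\tau_n$ that commute with $D(\dd')$ and satisfy $\tau_i\tau_j=\lambda_{i,j}^{-1}\tau_j\tau_i$. Embed $D(\dd'')$ in a field of series as in Section \ref{series}. The restriction of $\nu$ to $D(\dd')$ takes values in $\G'$. It is the valuation attached to $\dd'$ and to the restriction of $\beta$ to $\G'$.

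Define a homomorphism $A_0:\G\to\G'$ by $A_0\gamma=\nu(y^\gamma)$. The elements $Y_i=y_i\tau_i$, $1\le i\le n$, commute pairwise, and $\nu(Y_i)=(A_0e_i,e_i)$.

Let $Z=\{\gamma\in\G_0:\lambda(\gamma,\G)=1\}$ and $z=\rk Z$. The $y^\gamma$ with $\gamma\in Z$ are central in $D(\dd)$. They generate a field $F_0$ of transcendence degree $z$. Put $H=\nu(F_0^*)\subset\G'$. Choose nonzero $Y_{n+1},\dots,Y_m\in F_0$ that generate $F_0$ and whose values generate $H$. Then $Y_1,\dots,Y_m$ commute pairwise, and $[w_j,Y_i]=\delta_{i,j}Y_i$ for $1\le j\le r$ and $1\le i\le m$.

\smallskip
{\it Step 2: two inequalities.} Apply Proposition \ref{iso} to this family, with $W_j=w_j$ and $d=r$. We obtain an isotropic subgroup $L$ of $\G'\oplus\G$ that contains the graph of $A_0$ and $H\oplus0$. Put $I=\{\mu\in\G':(\mu,0)\in L\}$. Then $H\subset I$, and $L$ is the direct sum of the graph of $A_0$ and $I\oplus0$. Isotropy of $L$ means that
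\begin{equation}\label{orth}
\lambda'(A_0\gamma,A_0\mu)=\lambda(\gamma,\mu),\qquad \lambda'(I,A_0\G)=1,\qquad\lambda'(I,I)=1 .
\end{equation}
Put $\rho=\rk\pi''L=\rk\pi'(A_0\G+I)$ and $\rho_0=\rk\pi'(A_0\G_0+H)$. Point 3 of Proposition \ref{iso} gives
\begin{equation}\label{one}
r+\rho_0\le\rho .
\end{equation}
By point 2, the elements of $\overline{F_0}\subset k(w')$ are invariant under the translations by a subspace of $\Q^{r'}$ of dimension $\rho$. So they are rational functions of $r'-\rho$ linear forms, and $\trdeg\overline{F_0}\le r'-\rho$. Proposition \ref{abh} now gives
\begin{equation}\label{two}
0\le z-\rk H\le r'-\rho .
\end{equation}

\smallskip
{\it Step 3: correction of $A_0$.} By \eqref{orth}, the map $A=A_0+B$ satisfies (I1) for every $B\in\Hom(\G,I)$. Write $\G=\G_1\oplus\G_0$, with $\G_1=\langle e_1,\dots,e_r\rangle$. We choose $B$ first on $\G_0$ and then on $\G_1$.

We have $A_0Z\subset H$. Conversely, if $\gamma\in\G_0$ and $A_0\gamma\in H$, then $\gamma\in Z$ by \eqref{orth}. Hence $(A_0\G_0+H)/H\cong\G_0/Z$, and
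\[
\rk(A_0\G_0+H)=(n-r)-(z-\rk H)\le\rk\G_0 .
\]
By Lemma \ref{pert}, we can choose $B:\G_0\to H$ so that $A\G_0$ has finite index in $A_0\G_0+H$. Then
\[
\rk(\ker A\cap\G_0)=z-\rk H,\qquad \rk\pi'A\G_0=\rho_0 .
\]

Let $E$ be the quotient of $\Q^{r'}$ by the span of $\pi'A\G_0$, which is also the span of $\pi'(A_0\G_0+H)$. The image of $\pi'(A_0\G_1+I)$ in $E$ has rank $\rho-\rho_0$, and this is at least $r$ by \eqref{one}. Apply Lemma \ref{pert} in $E$, with $J$ the image of $I$, and lift the resulting map to $I$. We obtain $B:\G_1\to I$ such that $\pi'A$ induces an injection of $\G_1$ in $E$.

It follows that $\ker\pi'A\subset\G_0$, which is (I2). It also follows that $\rk\pi'A\G=r+\rho_0$. Finally, $\ker A\subset\G_0$, so \eqref{one} and \eqref{two} give
\[
\rk\ker A+\rk\pi'A\G=(z-\rk H)+(r+\rho_0)\le(r'-\rho)+\rho=r' .
\]
This is (I3).
\end{proof}

\noindent{\bf Example.} The criterion depends on the lattices, and not only on the rational vector spaces that they span. Let $q$ be not a root of unity and $m\ge2$. On $\G=\Z^3$ take $\lambda(\gamma,\mu)=q^{\gamma_1\mu_2-\gamma_2\mu_1}$. Define $\dd$ by $\G_0=\{\gamma_3=0\}$, and $\dd_m$ by $\G_0=\{\gamma_1+m\gamma_3=0\}$. Thus $D(\dd)$ is the field of fractions of the tensor product of a Weyl algebra and a quantum plane. The two data have the same $n$, the same $r$ and the same quantum torus.

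The map $\gamma\mapsto(\gamma_1,\gamma_2,\gamma_1+m\gamma_3)$ is an immersion of $\dd_m$ in $\dd$. However, $D(\dd)$ does not embed in $D(\dd_m)$. For an immersion $A$, the subgroup $\ker\pi'A$ would be saturated, of rank at least $2$, and contained in $\{\gamma_3=0\}$, hence equal to it. The first coordinates of $A(1,0,0)$ and $A(0,1,0)$ would then be divisible by $m$, contradicting (I1).

\section{Applications.}

\subsection{Quantum, classical and commutative subfields.}

\begin{corollary}
The field $k_\Lambda(y_1,\dots,y_n)$ embeds in $k_{\Lambda'}(y'_1,\dots,y'_{n'})$ if and only if the quantum torus with matrix $\Lambda$ embeds in the quantum torus with matrix $\Lambda'$.
\end{corollary}

\begin{proof}
For $r=r'=0$, an immersion is an injective $A$ satisfying (I1), and $y_i\mapsto y'^{Ae_i}$ then embeds the tori. Conversely, an embedding of the tori extends to their fields of fractions.
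\end{proof}

When the first torus is simple, this follows from \cite[Proposition 4.3.1]{R}.

\begin{theorem}\label{weyl}
The Weyl field $\mathcal D_{s,t}(k)$ embeds in $D(\dd)$ if and only if $\G$ has an isotropic subgroup $L$ with
\[
s\le\rk\pi L\qquad\text{and}\qquad s+t\le r+\rk(L\cap\G_0).
\]
\end{theorem}

\begin{proof}
The datum of $\mathcal D_{s,t}(k)$ is $(\Z^s\oplus\Z^t,\ 0\oplus\Z^t,\ 1)$. The image $L$ of an immersion has the stated properties, by (I1), (I2) and \eqref{I3}. Conversely, given $L$, send the basis of $\Z^s$ to elements of $L$ with independent images under $\pi$. Send $\Z^t$ onto a subgroup of $L\cap\G_0$ of rank $\min(t,\rk(L\cap\G_0))$. Then (I1) and (I2) hold, and so does \eqref{I3}, because $s\le r$.
\end{proof}

\begin{corollary}
The maximal transcendence degree of a commutative subfield of $D(\dd)$ is $r+\max\rk L$, where $L$ runs through the isotropic subgroups of $\G_0$.
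\end{corollary}

\begin{proof}
Take $s=0$ in Theorem \ref{weyl}.
\end{proof}

This interpolates between the known answers for $\lambda=1$ and for $r=0$ (see \cite{J}, \cite{Res}, \cite{Br}).

\subsection{The lower w-degree.}

Recall that $\winf(D)$ is twice the supremum of the integers $s$ such that $\mathcal D_s(k)$ embeds in $D$.

\begin{theorem}\label{winf}
For every mixed datum,
\[
\winf(D(\dd))=2\max\{\rk\pi L:\ L\subset\G\text{ isotropic}\}.
\]
In particular, $\winf(\Frac S^q_{2,2}(k))=2$ whenever $q$ is not a root of unity.
\end{theorem}

\begin{proof}
Take $t=0$ in Theorem \ref{weyl}. The second inequality there follows from the first, since $\rk\pi L\le r$. For $S^q_{2,2}(k)$ we have $\G=\Z^2$, $\G_0=0$ and $\lambda(\gamma,\mu)=q^{\det(\gamma,\mu)}$. So the nonzero isotropic subgroups are those of rank one.
\end{proof}

The second assertion is the conjecture of \cite[\S5.3.2]{R}.

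\medskip
\noindent{\bf Examples.} Let $r=n$. Suppose that $\lambda_{i,j}=q^{s_{i,j}}$, where $q$ is not a root of unity and $(s_{i,j})$ is an antisymmetric integer matrix of rank $2m$. Then the lower w-degree is $2(n-m)$. If instead the $\lambda_{i,j}$ with $i<j$ are multiplicatively independent, it is $2$. In both cases the upper w-degree is $2n$, by \cite[Theorem 5.4.5]{R}. So the gap between the two invariants can be arbitrarily large.

\subsection{Algorithmic questions.}

Encoding equations by alternating forms is familiar from the theory of nilpotent groups of class two \cite{Rom}. Here it gives the following.

\begin{proposition}\label{dioph}
From a finite system of polynomial equations with integer coefficients, one can compute an integer $n$ and matrices $\Lambda,\Lambda'\in M_n(\Q^*)$ such that:
\begin{enumerate}
\item $\mathcal D_2(k)$ embeds in $\Frac S^\Lambda_{n,2}(k)$ if and only if the system has a rational solution;
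\item the field generated by $u,v$ with $uv=2vu$, that is, the field of fractions of this quantum plane, embeds in $k_{\Lambda'}(y_1,\dots,y_n)$ if and only if the system has an integer solution.
\end{enumerate}
\end{proposition}

\begin{proof}
After adding variables, we may assume that the equations have degree at most two. Write them as $\varphi_j\bigl((1,X),(1,X)\bigr)=0$, where $X=(X_1,\dots,X_N)$ and the $\varphi_j$ are integral bilinear forms on $\Z^{N+1}$. Let $\G=\Z^{N+1}\oplus\Z^{N+1}$, with coordinates numbered from $0$, and put $\pi(a,b)=(a_0,b_0)$. For $\gamma=(a,b)$ and $\gamma'=(a',b')$, let $\omega_1,\dots,\omega_M$ be the alternating forms
\[
a_0a'_i-a'_0a_i,\qquad b_0b'_i-b'_0b_i,\qquad \varphi(a,b')-\varphi(a',b).
\]
Here $1\le i\le N$, and $\varphi$ runs through the $\varphi_j$ and the forms $(a,b)\mapsto a_ib_0-a_0b_i$.

Suppose that $\gamma,\gamma'\in\G_\Q$ satisfy $\pi\gamma=(1,0)$ and $\pi\gamma'=(0,1)$. Then all the $\omega_l(\gamma,\gamma')$ vanish if and only if $a'=b=0$ and $a=b'=(1,X)$, with $X$ a solution of the system.

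Choose distinct odd primes $q_1,\dots,q_M$, and put $\lambda=\prod q_l^{\omega_l}$ and $\G_0=\ker\pi$. An isotropic $L$ with $\rk\pi L=2$ exists if and only if there is a rational solution. So point 1 follows from Theorem \ref{winf}.

For point 2, take $\lambda'(\gamma,\gamma')=2^{\det(\pi\gamma,\pi\gamma')}\lambda(\gamma,\gamma')$. By Theorem \ref{main}, the embedding exists if and only if $\lambda'(\gamma,\gamma')=2$ for some $\gamma,\gamma'\in\G$; such a pair is automatically independent. This equation means that $\det(\pi\gamma,\pi\gamma')=1$ and that all the $\omega_l(\gamma,\gamma')$ vanish. Acting by $SL_2(\Z)$ on the pair, we may assume that $\pi\gamma=(1,0)$ and $\pi\gamma'=(0,1)$. The conclusion follows.
\end{proof}

By Matiyasevich's theorem \cite{Ma}, no algorithm decides whether such a system has an integer solution. So the embedding problem is undecidable, already for rational parameters. This part needs only \cite[Proposition 4.3.1]{R}.

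Point 1 needs Theorem \ref{winf}. It shows that an algorithm computing the lower w-degree of $\Frac S^\Lambda_{n,2}(k)$ would decide whether such a system has a rational solution. According to the recent preprint \cite{OA}, no algorithm decides this. Granting that result, the lower w-degree is not computable, even for $r=2$.

\subsection{Mutual embeddings.}

\begin{corollary}
Suppose that $\lambda(\gamma,\G)=1$ only for $\gamma=0$. If each of $D(\dd)$ and $D(\dd')$ embeds in the other, then the data $\dd$ and $\dd'$ are isomorphic, and hence so are the fields.
\end{corollary}

\begin{proof}
There are immersions $A:\G\to\G'$ and $A':\G'\to\G$, so $n=n'$ and $r=r'$. The hypothesis says that the quantum torus of $\lambda$ is simple. Every endomorphism of a simple quantum torus is an automorphism; equivalently, every endomorphism of $\G$ preserving $\lambda$ is bijective (\cite[Theorem 3.6]{R2}; see \cite[\S4.1]{R}). So $A'A$ is bijective, and since $n=n'$, so is $A$. The subgroups $A^{-1}(\G'_0)\subset\G_0$ are saturated and have the same rank, so they are equal.
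\end{proof}

\noindent{\bf Remark.} The hypothesis cannot be dropped. Over $\mathbb C$, let $\zeta$ be a primitive fifth root of unity. By Theorem \ref{main}, the fields of the quantum planes with parameters $\zeta$ and $\zeta^2$ embed in each other. By a theorem of Lorenz (see \cite{RY}), they are not isomorphic. Thus Theorem \ref{main} settles the second question of the Introduction, but does not settle the first in general.

\end{document}
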